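\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\Mob}{\mathrm{M\ddot{o}b}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\hR}{\hat{\R}}
\newcommand{\hC}{\hat{\C}}
\newcommand{\HH}{\mathbf{H}}
\newcommand{\two}{\Mob(\hR^2)}
\newcommand{\three}{\Mob(\hR^3)}
\newcommand{\MM}{\mathcal{M}_{1,1}}
\newcommand{\MN}{\mathcal{M}_{0,4}}
\newcommand{\hMM}{\widehat{\mathcal{M}}_{1,1}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\id}{\mathrm{id}}
\newcommand{\im}{\mathrm{Im}\,}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\ep}{\varepsilon}
\newcommand{\bs}[1]{\boldsymbol{#1}}
\newcommand{\bsp}{{\bs p}}
\newcommand{\bsx}{{\bs x}}
\newcommand{\bsy}{{\bs y}}
\newcommand{\bse}{{\bs e}}
\newcommand{\bsv}{{\bs v}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
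\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\title[The extended Maskit slice]
{A short proof of the Araki--Ito extension of the Maskit slice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider a free group $\la\alpha,\beta\ra$ of M\"obius transformations
of the $3$-sphere in which $\beta$ is conjugate to a translation and
$[\alpha,\beta]$ is parabolic. Araki and Ito parametrized such groups
by points of $\R^3$. They showed that the parameters of the discrete
ones meet an interval of planes in copies of the Maskit slice of
four-punctured sphere groups. We give short, self-contained proofs of
both results. The parametrization comes from the evenness of one
equation. The slices are found by elementary geometry of circles and
balls, which also gives an explicit interval of planes.
\end{abstract}

\maketitle

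\section{Introduction}

Let $\Gamma=\la\alpha,\beta\ra$ be a free group of rank $2$ in the
group $\Mob(\hR^n)$ of orientation preserving M\"obius transformations
of $\hR^n=\R^n\cup\{\infty\}$. Suppose that $\beta$ and
$[\alpha,\beta]=\alpha\beta\alpha^{-1}\beta^{-1}$ are
{\it parabolic}, that is, each has exactly one fixed point in $\hR^n$.
For $n=2$ the discrete groups of this kind make up the Maskit slice
$\MM\subset\C$ of punctured torus groups; see Kra \cite{Kr} and
Keen--Series \cite{KS}. Araki and Ito \cite{AI} studied the case
$n=3$, with $\beta$ {\it pure parabolic}, that is, conjugate to a
translation. The purpose of this paper is to simplify the proofs of
their two principal results.

The first result is a normal form. For $\bsp=(p,q,r)\in\R^3$ put
$G_\bsp=\la A_\bsp,B\ra$, where
$$
A_\bsp(x,y,z)=\frac{(x,-y,z)}{x^2+y^2+z^2}+\bsp,\qquad
B(x,y,z)=(x+2,y,z).
$$

\begin{thm}[{\cite[Theorems 1.2 and 4.5]{AI}}]\label{normal}
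Suppose that $\alpha,\beta\in\three$ generate a free group of rank
$2$, discrete or not. If $\beta$ is pure parabolic and
$[\alpha,\beta]$ is parabolic, then the pair $(\alpha,\beta)$ is
conjugate in $\three$ to $(A_\bsp,B)$ for some $\bsp\in\R^3$.
\end{thm}

The second result concerns the set
$$
\hMM=\{\bsp\in\R^3: G_\bsp\text{ is discrete and free of rank }2\}.
$$
We identify $\C$ with $\R^2\times\{0\}$, so that $\hMM\cap\C=\MM$ by
definition. For $\mu\in\C$, let $H_\mu\subset\two$ be generated by
$$
B(\tau)=\tau+2,\qquad C(\tau)=\frac{\tau}{2\tau+1},\qquad
D_\mu(\tau)=C(\tau-\mu)+\mu .
$$
The Maskit slice of four-punctured sphere groups is
$$
\MN=\{\mu\in\C: H_\mu\text{ is discrete and free of rank }3\}.
$$
Write $R_\theta$ for the rotation of $\R^3$ through the angle $\theta$
about the first axis. Thus $R_{\pi/2}(\C)$ is the plane $q=0$.

\begin{thm}[{cf.\ \cite[Theorems 1.3, 5.4 and 5.7]{AI}}]\label{slice}
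If $|\theta-\pi/2|\le\varphi_0:=\arctan(2/5)$, then
$$
\hMM\cap R_\theta(\C)=R_\theta(\MN).
$$
\end{thm}

In \cite{AI} the constant $\varphi_0>0$ is left unspecified. Our value,
about $21.8^\circ$, is not claimed to be optimal. We do not discuss the
separate results of \cite{AI} on the plane $p=0$.

Let us compare our proofs with those of \cite{AI}, the only earlier
ones we know. There, Theorem \ref{normal} is proved by moving two
vectors into a symmetric position, restricting the commutator to an
invariant $2$-sphere, and solving a trace equation in
$\mathrm{PSL}_2(\C)$. We observe instead that the fixed point equation
of the commutator is even in a suitable variable $\bsy$. Its only
solution must then be $\bsy=\bs0$, and the normal form can be read off.

The proof of Theorem \ref{slice} in \cite{AI} rests on three results:
a description of the domain of discontinuity of $H_\mu$, quoted from
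\cite{Kr}; the collar lemma of Basmajian \cite{Ba}, applied through a
comparison of lenses; and the second Klein--Maskit combination theorem
\cite{Mas}. We keep the plan of \cite{AI}, which is to show that the
translates of two half-spaces are disjoint, but we invoke none of these
three results. One fact does most of the work: every point of the
hyperbolic plane is moved a bounded distance by a parabolic element of
$\la B,C\ra$. It shows both that certain discs are disjoint and that
they are a definite distance apart. The lenses are then replaced by a
single inequality, and all the planes are treated together. Ideas
borrowed from earlier work are credited in the remarks after the
proofs.

Section 2 fixes notation. Section 3 contains the facts about planar
groups needed for Theorem \ref{slice}. Theorem \ref{normal} is proved
in Section 4, which does not depend on Section 3, and Theorem
\ref{slice} is proved in Section 5.

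\section{Preliminaries}

\subsection{M\"obius transformations}
Our reference is Beardon \cite{Be}. We write
$$
T_\bsv(\bsx)=\bsx+\bsv,\qquad J(\bsx)=\bsx/|\bsx|^2,\qquad
\hat J(x,y,z)=(x,-y,z),
$$
so that $A_\bsp=T_\bsp\hat JJ$. A M\"obius transformation fixing
$\infty$ is a Euclidean similarity. The Poincar\'e extension embeds
$\two$ in $\three$ and lets it act by isometries on the upper
half-space $\HH^3$.

The extension of $C$ is $JBJ$, which we also call $C$. Put
$D_\bsp=T_\bsp CT_\bsp^{-1}$ and $H_\bsp=\la B,C,D_\bsp\ra$. Both
$\hat J$ and $R_\theta$ commute with $B$ and $J$. Hence
\begin{gather}
A_\bsp^{-1}BA_\bsp=C,\qquad A_\bsp BA_\bsp^{-1}=D_\bsp,\label{conj}\\
H_\bsp=R_\theta H_\mu R_\theta^{-1}\quad
\text{when }\bsp=R_\theta(\mu).\label{rot}
\end{gather}

\subsection{Free groups}
We use three standard facts. Any $n$ generators of a free group of rank
$n$ form a basis. Two commuting nontrivial elements of a free group
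generate cyclic groups with nontrivial intersection. If $a,b$ is a
basis of a free group, then $b,\,a^{-1}ba,\,aba^{-1}$ is a basis of a
subgroup.

\section{Groups in $\two$}

\subsection{The thrice-punctured sphere group}
The group $F=\la B,C\ra$ is the principal congruence subgroup of level
$2$. It is normal in $\mathrm{PSL}_2(\Z)$, and the quotient of the
upper half-plane $\HH^2$ by $F$ is a sphere with three cusps. Define
$d_0>0$ by $\sinh(d_0/2)=2/\sqrt3$, so that $\coth(d_0/2)=\sqrt7/2$.

\begin{lem}\label{modular}
\begin{enumerate}
\item Each point of $\HH^2$ is moved a distance at most $d_0$ by some
parabolic element of $F$.
\item If a geodesic ray in $\HH^2$ does not end at a parabolic fixed
point of $F$, there are points $y_n$ on it and distinct $f_n\in F$ such
that the points $f_n(y_n)$ stay in a compact subset of $\HH^2$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Since $F$ is normal in $\mathrm{PSL}_2(\Z)$, we may take the point
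$\tau$ in the standard fundamental domain of the latter group. Then
$\sinh(d(\tau,\tau+2)/2)=1/\im\tau\le2/\sqrt3$.

(2) A ray which eventually stays in a horodisc over a cusp ends at a
parabolic fixed point. So our ray returns to a compact part of
$\HH^2/F$ at arbitrarily late times.
\end{proof}

\subsection{Four-punctured sphere groups}
Fix $\mu\in\MN$. The subgroups
$$
F_-=\la B,C\ra=F,\qquad F_+=\la B,D_\mu\ra=T_\mu FT_\mu^{-1}
$$
generate $H_\mu$. They preserve the circles $S_-=\hR$ and
$S_+=\hR+\mu$, respectively. From now on $\ep$ and $\delta$ denote
signs.

\begin{lem}\label{circles}
If $h\in H_\mu$ and $h(S_\delta)$ meets $S_\ep$, then
$h\in F_\ep F_\delta$.
\end{lem}

\begin{proof}
We first note that for all $h\in H_\mu$ and all signs,
\begin{equation}\label{tree}
F_\ep\cap hF_\delta h^{-1}\ne\{\id\}
\quad\Longrightarrow\quad h\in F_\ep F_\delta .
\end{equation}
Indeed, the cosets $F_\ep$ and $hF_\delta$ span subtrees of the Cayley
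tree of the basis $B,C,D_\mu$. If $h\notin F_\ep F_\delta$, these
subtrees are disjoint. An element preserving both then fixes the
endpoints of the shortest path between them, so it is trivial.

It thus suffices to show that $\Phi=F_\ep$ and
$\Phi'=hF_\delta h^{-1}$ intersect nontrivially. Let $\xi$ be a common
point of the two circles. If each group contains a parabolic element
fixing $\xi$, these elements commute, and we are done by 2.2.

Otherwise, exchanging the names if necessary, $\xi$ is not a parabolic
fixed point of $\Phi$. Lemma \ref{modular} applies to the actions of
$\Phi,\Phi'$ on the planes $\Pi,\Pi'\subset\HH^3$ spanned by their
circles. Take $y_n\in\Pi$ and $f_n\in\Phi$ as in part (2), for a ray
ending at $\xi$. Since $\xi$ is also an ideal point of $\Pi'$, this ray
stays within bounded distance of $\Pi'$. So part (1) gives nontrivial
$g_n\in\Phi'$ with $d(y_n,g_n(y_n))$ bounded. The elements
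$f_ng_nf_n^{-1}$ move the points $f_n(y_n)$ of a compact set a bounded
distance. As $H_\mu$ is discrete,
$f_ng_nf_n^{-1}=f_mg_mf_m^{-1}$ for some $m\ne n$. The nontrivial
element $f=f_m^{-1}f_n$ of $\Phi$ then satisfies
$\Phi'\cap f\Phi'f^{-1}\ne\{\id\}$. Since $\Phi'$ is conjugate to
$F_-$ or $F_+$, the case of equal signs in \eqref{tree} gives
$f\in\Phi'$.
\end{proof}

In particular $\mu$ is not real, for otherwise $D_\mu$ would preserve
$S_-$ without lying in $F_-$. When $\im\mu>0$, we consider the closed
discs
$$
\Delta_-=\{\im\tau\le0\}\cup\{\infty\},\qquad
\Delta_+=\{\im\tau\ge\im\mu\}\cup\{\infty\}.
$$
The disc $\Delta_\ep$ is bounded by $S_\ep$ and preserved by $F_\ep$.

\begin{lem}\label{discs}
Let $\im\mu>0$ and $h\in H_\mu$.
\begin{enumerate}
\item If $h\notin F_\ep F_\delta$, then
$\Delta_\ep\cap h(\Delta_\delta)=\emptyset$.
\item If $h\notin F_-F_\delta$, then $h(\Delta_\delta)$ is a compact
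disc in $\HH^2$. Its Euclidean radius $\rho$ and the height $\eta$ of
its Euclidean center satisfy $\eta/\rho\ge\sqrt7/2$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Consider the circles $g(S_\pm)$, $g\in H_\mu$, and call one of them
{\it bad} if it meets the interior of $\Delta_\ep$. By Lemma
\ref{circles}, those which meet $S_\ep$ have the form $f(S_\pm)$ with
$f\in F_\ep$, and these are not bad. So a bad circle lies entirely in
the interior of $\Delta_\ep$, and any circle meeting it is bad too. But
each circle is joined to $S_\ep$ by a finite chain in which consecutive
circles meet, because $g(S_-)$ meets $g(S_+)$ at $g(\infty)$, and each
of the generators $B,C,D_\mu$ preserves $S_-$ or $S_+$. Hence no circle
is bad, for either choice of $\ep$.

Together with Lemma \ref{circles}, this shows that $h(S_\delta)$ misses
$\Delta_\ep$ and that $h^{-1}(S_\ep)$ misses $\Delta_\delta$. Therefore
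$\Delta_\ep\cap h(\Delta_\delta)$ is both open and closed in $\hC$, and
so it is empty.

(2) By (1), $h(\Delta_\delta)$ is a compact disc in $\HH^2$. Its
hyperbolic diameter is $2t=\log\frac{\eta+\rho}{\eta-\rho}$, so
$\eta/\rho=\coth t$. Choose a parabolic $f\in F_-$ moving its
hyperbolic center at most $d_0$. Then $f$ does not preserve the disc,
so $h^{-1}fh\notin F_\delta$. By (1) the disc is disjoint from its
image under $f$. Thus $2t\le d_0$ and $\eta/\rho\ge\coth(d_0/2)$.
\end{proof}

\begin{rem}
Lemma \ref{circles} is an easy case of the limit set intersection
theorems of Susskind \cite{Su} and Susskind--Swarup \cite{SS}, and the
pigeonhole argument is a variant of the usual one in that subject (see
Anderson \cite{An}). Bounding a distance by means of an embedded disc,
as in Lemma \ref{discs} (2), is the idea of \cite{Ba}; we use
displacement in place of area. The number $d_0/2$ is the radius of the
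largest embedded disc in $\HH^2/F$ (cf.\ Yamada \cite{Ya}).
\end{rem}

\section{Groups in $\three$}

\begin{proof}[Proof of Theorem \ref{normal}]
Conjugate so that $\beta=T_{2\bse}$ with $|\bse|=1$. If $\alpha$ fixed
$\infty$, then $\alpha\beta\alpha^{-1}$ would be a translation and
would commute with $\beta$, contrary to freeness. So, conjugating by a
translation, we may arrange that $\alpha(\bs0)=\infty$. Then $\alpha J$
fixes $\infty$, and $\alpha=T_\bsp LJ$ for some $\bsp\in\R^3$ and some
orientation reversing linear similarity $L$. It follows that
$$
\alpha^{-1}\beta\alpha=JT_\bsv J,\qquad\text{where }\bsv=L^{-1}(2\bse).
$$

The conjugate $\alpha^{-1}\beta^{-1}\alpha\beta$ of $[\alpha,\beta]$
has exactly one fixed point. In other words, the equation
$J(\bsx+2\bse)=J(\bsx)+\bsv$ has exactly one solution in $\hR^3$. None
of $\bs0,-2\bse,\infty$ is a solution, so we may put $\bsy=\bsx+\bse$
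and rewrite the equation as
$$
J(\bse+\bsy)+J(\bse-\bsy)=\bsv,\qquad
\bsy\in\R^3\setminus\{\pm\bse\}.
$$
The left side is even in $\bsy$, so the unique solution is $\bsy=\bs0$.
Hence $\bsv=2\bse$, that is, $L(\bse)=\bse$.

An orientation reversing linear similarity of $\R^3$ which fixes $\bse$
is the reflection in a plane containing $\bse$. Let $Q\in SO(3)$ take
$\bse$ to $(1,0,0)$ and this plane to the plane $y=0$. Then
$Q\beta Q^{-1}=B$ and
$Q\alpha Q^{-1}=T_{Q(\bsp)}\hat JJ=A_{Q(\bsp)}$.
\end{proof}

\begin{rem}
The evenness reflects the fact that $\bsx\mapsto-\bsx$ conjugates both
$\beta$ and $\alpha^{-1}\beta\alpha$ to their inverses. Involutions
which invert two generators at once are a classical tool; see Fenchel
\cite{Fe} and, in higher dimensions, Basmajian--Maskit \cite{BM}.
\end{rem}

\section{The space $\hMM$}

Throughout this section $0<\theta<\pi$, $|\cot\theta|\le2/5$, and
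$\bsp=(p,q,r)=R_\theta(\mu)$ with $\mu\in\C$. Theorem \ref{slice} says
that $\bsp\in\hMM$ if and only if $\mu\in\MN$.

One direction is immediate. If $\bsp\in\hMM$, then $H_\bsp$ is discrete
and free of rank $3$ by \eqref{conj} and 2.2, so $\mu\in\MN$ by
\eqref{rot}.

From now on let $\mu\in\MN$. We saw that $\mu$ is not real, and
$\bsx\mapsto-\bsx$ conjugates $G_\bsp,H_\bsp$ to $G_{-\bsp},H_{-\bsp}$.
So we may assume that $\im\mu>0$, and then $r>0$.

\subsection{A family of disjoint balls}
We identify $H_\mu$ with $H=H_\bsp$ by \eqref{rot}. The subgroups
$F_-=\la B,C\ra$ and $F_+=\la B,D_\bsp\ra$ preserve, respectively, the
open half-spaces
$$
X_-=\{z<0\},\qquad X_+=\{z>r\}.
$$
Let $\XX$ be the family of all the balls $h(X_\pm)$ with $h\in H$.

\begin{lem}\label{balls}
If $h\in H$ and $h(X_\delta)$ meets $X_\ep$, then $\delta=\ep$ and
$h\in F_\ep$. In particular, distinct members of $\XX$ are disjoint.
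\end{lem}

\begin{proof}
If $h\in F_\ep F_\delta$, then $X_\delta$ itself meets $X_\ep$, and the
conclusion follows. So let $h\notin F_\ep F_\delta$; we show that the
two balls are disjoint. The map $\bsx\mapsto\bsp-\bsx$ exchanges $X_-$
and $X_+$ and conjugates $B,C,D_\bsp$ to $B^{-1},D_\bsp^{-1},C^{-1}$.
We may therefore assume that $\ep$ is the minus sign.

Use the coordinates $(\tau,s)\in\C\times\R$ given by
$\bsx=R_\theta(\re\tau,\im\tau,s)$. In these coordinates $H$ is the
Poincar\'e extension of $H_\mu$, and
$$
z=\im\tau\,\sin\theta+s\cos\theta .
$$
The closure of $X_\delta$ meets the $H$-invariant sphere
$\{s=0\}\cup\{\infty\}$ in $\Delta_\delta$, and its boundary crosses
this sphere at the angle $\theta$. By Lemma \ref{discs} (2) and
conformality, $h(X_\delta)$ is a Euclidean ball of radius
$\rho/\sin\theta$, whose center has $\im\tau=\eta$ and
$s=\pm\rho\cot\theta$. On this ball
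$$
z\ \ge\ \eta\sin\theta-\rho\,\frac{\cos^2\theta+1}{\sin\theta}
\ =\ \rho\sin\theta\,\Bigl(\frac\eta\rho-1-2\cot^2\theta\Bigr)\ >\ 0,
$$
because $1+2\cot^2\theta\le33/25<\sqrt7/2$. So the ball misses $X_-$.
\end{proof}

\subsection{Slices through the planes $R_\theta(\C)$}

\begin{proof}[Proof of Theorem \ref{slice}]
It remains to show that $G_\bsp$ is discrete and free of rank $2$. Let
$W$ be the free group on $a,b$, and define $\phi:W\to G_\bsp$ by
$\phi(a)=A_\bsp$ and $\phi(b)=B$. By \eqref{conj}, $\phi$ maps
$\la b,a^{-1}ba,aba^{-1}\ra$ isomorphically onto $H$, and we identify
these two groups. In $W$ we then have $aF_-a^{-1}=F_+$. Also, since
$\hat JJ$ preserves the sign of $z$,
\begin{equation}\label{pingpong}
A_\bsp^{\ep}\bigl(\hR^3\setminus\overline{X_{-\ep}}\bigr)=X_\ep ,
\end{equation}
where a sign in an exponent stands for $\pm1$.

Write a given $w\in W\setminus H$ as
$$
w=h_0\,a^{\ep_1}h_1\cdots a^{\ep_n}h_n\qquad(h_i\in H)
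$$
with $n\ge1$ minimal. For $0<i<n$, the open ball $h_i(X_{\ep_{i+1}})$
misses $X_{-\ep_i}$, and hence its closure. Otherwise Lemma \ref{balls}
would give $\ep_{i+1}=-\ep_i$ and $h_i\in F_{-\ep_i}$, so that
$a^{\ep_i}h_ia^{\ep_{i+1}}\in H$, against the minimality of $n$.
Applying \eqref{pingpong} from right to left, we find that $\phi(w)$
maps every member of $\XX$ other than $h_n^{-1}(X_{-\ep_n})$ into the
single member $h_0(X_{\ep_1})$.

Now take three distinct members $Y_1,Y_2,Y_3$ of $\XX$, for instance
$X_-$, $X_+$ and $C(X_+)$. The set
$$
U=\{g\in\three: g(Y_j)\cap Y_j\ne\emptyset\text{ for }j=1,2,3\}
$$
is a neighborhood of the identity. For $w\in W\setminus H$, the map
$\phi(w)$ sends two of the $Y_j$ into one member of $\XX$, and that
member cannot meet both of them. So $\phi(w)\notin U$. Thus
$\phi^{-1}(U)\subset H$. Since $\phi|_H$ is injective with discrete
image, the same is true of $\phi$.
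\end{proof}

\begin{rem}
The half-spaces $X_\pm$ are those of \cite{AI}, and the argument with
the word $w$ is the ping-pong argument that underlies the combination
theorem in \cite[VII]{Mas}. Testing it on three balls makes it
unnecessary to find an open set outside all members of $\XX$.
\end{rem}

\end{document}
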